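\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\parskip=\medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Exp}{\mathbf{E}}

\begin{document}

\title{Robust Testing of Tensor Products by Re-encoding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the theorem of Ben-Sasson and Sudan that, for $m\geq 3$, the
$m$-wise tensor power of a linear code of large distance is robustly
testable by reading a random axis-parallel hyperplane. We give a short
proof in which the nearby codeword is written down directly: decode the
hyperplanes indexed by a well-chosen information set, and re-encode. A
triangle inequality and an averaging then bound its distance from the
received word. The proof needs no inconsistency graph, no gluing of
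consistent hyperplanes, and no case analysis.

The argument applies to every linear code and gives robustness
$\theta/(4+\theta)$, where $\theta$ is the relative distance of the tensor
power. Under the original hypothesis this is at least $7/39$, in place of
$2^{-16}$.
\end{abstract}

\section{Introduction}

A local test for an error-correcting code is {\em robust} if, whenever a
word is far from the code, the part of it that the test reads is on average
far from anything the test accepts. Robust tests can be composed with one
another, so even a robust test that reads many symbols can lead to a test
that reads few. Ben-Sasson and Sudan~\cite{BS} introduced this notion for
codes, together with a generic example. If $C$ is an $[n,k,d]$ linear code,
$m \geq 3$, and $((d-1)/n)^m\geq 7/8$, then reading a random axis-parallel
hyperplane is a $2^{-16}$-robust test for the tensor power $C^m$. This
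theorem underlies Meir's combinatorial construction of locally testable
codes~\cite{Meir}, and its later versions remain in use in proof
systems~\cite{ABGNV,Short}.

The proof in~\cite{BS} adapts a method of Raz and Safra~\cite{RS}. Every
hyperplane is decoded to a nearest codeword, and a graph records the pairs
of decoded hyperplanes that conflict. The graph is sparse and each edge has
an endpoint of high degree, so deleting such vertices leaves a large
conflict-free family. This family is glued into a codeword. The resulting
estimate loses a square root, which is recovered by a separate expansion
argument. Viderman~\cite{Vid} removed both this last stage and the
assumption on the distance. He covers the conflicts by ``heavy''
hyperplanes, deletes these, and extends what remains to a codeword. His
bound $(d/n)^m/(2m^2)$ decays with $m$ even under the hypothesis
of~\cite{BS}. Chiesa, Manohar and Shinkar~\cite{CMS} streamlined the
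argument further and obtained robustness $(d/n)^m/12$; theirs is the
simplest earlier proof that we know of. All three proofs follow one plan:
discard hyperplanes above a threshold, show that the survivors are mutually
consistent, glue them if there are enough of them, and argue separately if
there are not.

In this paper we construct the codeword {\em before} knowing that anything
is consistent. Parallel hyperplanes indexed by an information set of $C$
can be filled with arbitrary codewords of $C^{m-1}$, and they always extend
to a codeword of $C^m$. So there is nothing to glue. Moreover, an
information set can always avoid the $d-1$ worst hyperplanes, however bad
the received word is. So there is no threshold, and no case in which too
few hyperplanes survive. What is left is one inequality,
(\ref{eq:key}) below, whose average gives the theorem. It involves only
three directions, so no factor depending on $m$ has to be tracked.

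The ingredients have a history. Inequality~(\ref{eq:key}) is a form of the
Raz--Safra observation that a conflict between two planes is noticed by
many planes crossing both; this is also the source of the high-degree
vertices of~\cite{BS,CMS} and the heavy hyperplanes of~\cite{Vid}.
Interpolation from parallel slices is an old device in low-degree
testing~\cite{BFL}, and it is used for tensor codes in~\cite{JNVWY} and in
the gluing step of~\cite{BS}. Our contribution is the observation that,
with the information set of Proposition~\ref{prop:info}, these two
ingredients alone give a linear bound for every received word.

\paragraph{Organization.}
Section~\ref{sec:define} fixes notation and states the results.
Section~\ref{sec:tensor} proves the main theorem.
Section~\ref{sec:comp} derives from it the locally testable codes
of~\cite{BS}.

\section{Definitions and Main Results}
\label{sec:define}

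Let $\Sigma$ be a finite field and $[n]=\{1,\ldots,n\}$. A word is a
function from a finite set $X$ to $\Sigma$, and a code is a nonzero linear
subspace $A\subseteq\Sigma^X$. Probabilities and expectations are over
uniform choices. We write $\delta(u,v)=\Pr_x[u(x)\neq v(x)]$ and
$\delta_A(u)=\min_{v\in A}\delta(u,v)$. The relative distance $\delta(A)$
is the least value of $\delta(u,v)$ over distinct $u,v\in A$. An
$[n,k,d]_\Sigma$ code has $X=[n]$, dimension $k$ and relative distance
$d/n$.

\begin{definition}[Testers and robustness~\cite{BS}]
A tester for $A$ randomly selects a list of positions and a set of accepted
views, and accepts a word $r$ if its view of $r$ at these positions is in
the set. It must always accept words of $A$. Let $\rho(r)$ be the expected
relative distance from the view of $r$ to the nearest accepted view. The
tester is $\alpha$-robust if $\rho(r)\geq\alpha\cdot\delta_A(r)$ for all
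$r$. The code is locally testable with $q$ queries if some tester reading
at most $q$ positions rejects every $r$ with probability at least
$\delta_A(r)/2$.
\end{definition}

\paragraph{Tensor Products and the Hyperplane Test}
For codes $A\subseteq\Sigma^X$ and $B\subseteq\Sigma^Y$, the code
$A\otimes B\subseteq\Sigma^{X\times Y}$ is the span of the words
$(u\otimes v)(x,y)=u(x)v(y)$ with $u\in A$ and $v\in B$. This product is
associative and multiplies dimensions. We write $C^m$ for the product of
$m$ copies of $C$; it is invariant under permutations of the $m$ axes. A
dot marks a free variable, so that $c(x,\cdot)$ is the word
$y\mapsto c(x,y)$. We use the following standard facts throughout.

\begin{proposition}
\label{prop:basic}
If $c\in A\otimes B$, then $c(\cdot,y)\in A$ and $c(x,\cdot)\in B$ for all
$x,y$. Moreover, $\delta(A\otimes B)=\delta(A)\delta(B)$.
\end{proposition}

\begin{proof}
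The first claim holds for the words $u\otimes v$, hence for their span. If
$c\neq0$, some $c(\cdot,y)$ is nonzero. Thus at least a $\delta(A)$
fraction of the words $c(x,\cdot)$ are nonzero, each on at least a
$\delta(B)$ fraction of $Y$. A product of minimum-weight codewords attains
this bound.
\end{proof}

For $r:[n]^m\to\Sigma$, let $r_{b,i}$ be the restriction of $r$ to the
hyperplane of points whose $b$th coordinate is $i$. The test of~\cite{BS}
is the following.

\begin{quote}
{\bf $m$-Product Tester:} Read $r_{b,i}$ for a uniformly random pair
$(b,i)\in[m]\times[n]$, and accept exactly when $r_{b,i}\in C^{m-1}$.
\end{quote}

It accepts all of $C^m$ by Proposition~\ref{prop:basic}, and it has
$\rho(r)=\Exp_{b,i}[\delta_{C^{m-1}}(r_{b,i})]$.

\begin{theorem}
\label{thm:main}
Let $C$ be an $[n,k,d]_\Sigma$ code, let $m\geq3$, and put
$\theta=(d/n)^m$. The $m$-Product Tester is
$\frac{\theta}{4+\theta}$-robust for $C^m$. In particular, if
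$\left(\frac{d-1}{n}\right)^m\geq\frac78$, then it is
$\frac7{39}$-robust, and hence $2^{-16}$-robust.
\end{theorem}

The last assertion is the main theorem of Ben-Sasson and
Sudan~\cite[Theorem~2.6]{BS}. They impose $m\geq3$ in the text just before
their statement, and products of two codes are now known not to be robustly
testable in general~\cite{Val,GM}. We prove Theorem~\ref{thm:main} in
Section~\ref{sec:tensor}.

\paragraph{Testing with Fewer Queries}
Composing the tester with itself gives the second result of~\cite{BS}, here
with an explicit query bound.

\begin{theorem}
\label{thm:final}
Let $m$ be a power of two, and let $C$ be an $[n,k,d]_\Sigma$ code with
$n\geq 2$ and $d/n\geq1-\frac1{7m}$. Then $C^m$, which has length $N=n^m$
and dimension $K=k^m$, has relative distance at least $6/7$ and is locally
testable with $m^6n^2$ queries. In particular, a family with
$n\leq k^{O(1)}$ and $n\leq(\log N)^{O(1)}$ has $N\leq K^{O(1)}$ and is
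locally testable with $(\log N)^{O(1)}$ queries.
\end{theorem}

The condition $n\leq(\log N)^{O(1)}$ appears in the introduction
of~\cite{BS} and is left implicit in their Theorem~2.7. It cannot simply be
dropped: for $m=1$, a Reed--Solomon code of rate $1/7$ needs more than
$N/7$ queries. We prove Theorem~\ref{thm:final} in Section~\ref{sec:comp}.

\section{Testing Tensor Products with Hyperplanes}
\label{sec:tensor}

An {\em information set} of a code $A\subseteq\Sigma^X$ is a set
$I\subseteq X$ such that restriction to $I$ is a bijection from $A$ to
$\Sigma^I$. We first note that, for any costs on the coordinates, some
information set consists only of cheap ones.

\begin{proposition}
\label{prop:info}
For every code $A\subseteq\Sigma^X$ and every $p:X\to[0,\infty)$, there is
an information set $I$ of $A$ such that $p(x)\leq\Exp[p]/\delta(A)$ for all
$x\in I$.
\end{proposition}

\begin{proof}
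Let $d=\delta(A)|X|$, and discard $d-1$ coordinates with the largest values
of $p$. Each remaining $x$ has $d\cdot p(x)\leq\sum_{x'\in X}p(x')$, which
is the required bound. No nonzero codeword vanishes on all the remaining
coordinates, so the corresponding columns of a generator matrix have rank
$\dim A$. Let $I$ index a basis among them.
\end{proof}

The next lemma concerns three words, each of which has been decoded along
the planes of one direction. We re-encode the first and compare the result
with the second. The third serves to set the costs.

\begin{lemma}
\label{lem:three}
Let $A\subseteq\Sigma^X$, $B\subseteq\Sigma^Y$ and $D\subseteq\Sigma^Z$ be
codes. Suppose that $f,g,h:X\times Y\times Z\to\Sigma$ satisfy, for all
$x,y,z$,
\[
f(x,\cdot,\cdot)\in B\otimes D,\qquad
g(\cdot,y,\cdot)\in A\otimes D,\qquad
h(\cdot,\cdot,z)\in A\otimes B.
\]
Then some $c\in A\otimes B\otimes D$ satisfies
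\[
\delta(g,c)\leq\frac{\delta(f,h)+\delta(g,h)}{\delta(A)\delta(B)\delta(D)}.
\]
\end{lemma}

\begin{proof}
Define
\[
p(x)=\Pr_z[f(x,\cdot,z)\neq h(x,\cdot,z)],\qquad
q(y)=\Pr_z[g(\cdot,y,z)\neq h(\cdot,y,z)].
\]
The lines compared in $p$ are codewords of $B$, and those compared in $q$
are codewords of $A$. Hence
\begin{equation}
\label{eq:costs}
\delta(B)\,\Exp[p]\leq\delta(f,h),\qquad
\delta(A)\,\Exp[q]\leq\delta(g,h).
\end{equation}

{\bf The codeword.}
Let $I$ be the information set that Proposition~\ref{prop:info} gives for
$A$ and $p$. For $x\in I$, let $e_x\in A$ be the codeword that is $1$ at
$x$ and $0$ on the rest of $I$. Put
\[
c=\sum_{x\in I}e_x\otimes f(x,\cdot,\cdot).
\]
Then $c\in A\otimes B\otimes D$, and $c(x,\cdot,\cdot)=f(x,\cdot,\cdot)$
for every $x\in I$.

{\bf Its distance from $g$.}
Call $y$ {\em bad} if $c(\cdot,y,\cdot)\neq g(\cdot,y,\cdot)$. For a bad
$y$, pick $z_0$ with $c(\cdot,y,z_0)\neq g(\cdot,y,z_0)$. These are
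codewords of $A$, so they differ at some $x\in I$. For this $x$, the words
$f(x,y,\cdot)=c(x,y,\cdot)$ and $g(x,y,\cdot)$ are distinct codewords of
$D$. By the definitions of $p$ and $q$, they are within relative distance
$p(x)$ and $q(y)$, respectively, of $h(x,y,\cdot)$. The triangle inequality
gives
\begin{equation}
\label{eq:key}
\delta(D)\;\leq\;p(x)+q(y)\;\leq\;\frac{\Exp[p]}{\delta(A)}+q(y).
\end{equation}
Sum this over the bad $y$, divide by $|Y|$, and use~(\ref{eq:costs}):
\[
\delta(D)\cdot\Pr_y[y\mbox{ is bad}]
\;\leq\;\frac{\Exp[p]}{\delta(A)}+\Exp[q]
\;\leq\;\frac{\delta(f,h)}{\delta(A)\delta(B)}+\frac{\delta(g,h)}{\delta(A)}.
\]
The lemma follows, since $\delta(g,c)\leq\Pr_y[y\mbox{ is bad}]$ and
$\delta(B)\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $r:[n]^m\to\Sigma$. For $b\in[m]$, form $r^{(b)}$ by replacing each of
the parallel hyperplanes $r_{b,1},\ldots,r_{b,n}$ with a nearest codeword
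of $C^{m-1}$. Put $\rho_b=\delta(r,r^{(b)})$, so that
$\rho(r)=\Exp_b[\rho_b]$.

Write points as $(x,y,z)\in[n]\times[n]\times[n]^{m-2}$. We apply
Lemma~\ref{lem:three} with $A=B=C$, $D=C^{m-2}$ and
$(f,g,h)=(r^{(1)},r^{(2)},r^{(3)})$. The hypotheses on $f$ and $g$ hold by
construction. Fixing $z$ fixes the third coordinate, so $h(\cdot,\cdot,z)$
is a two-dimensional slice of a codeword of $C^{m-1}$, and lies in
$C\otimes C$. Since $\delta(A)\delta(B)\delta(D)=\theta$, we get
\[
\delta_{C^m}(r)\;\leq\;\delta(r,g)+\delta(g,c)
\;\leq\;\rho_2+\frac{(\rho_1+\rho_3)+(\rho_2+\rho_3)}{\theta}.
\]
By symmetry the same bound holds with any three distinct axes in place of
$1,2,3$. Averaging over all such ordered triples gives
$\delta_{C^m}(r)\leq(1+4/\theta)\,\rho(r)$, as claimed. If
$\theta\geq7/8$, then $1+4/\theta\leq39/7$.
\end{proof}

\section{Composition and Testing with Planes}
\label{sec:comp}

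The argument of this section is the composition of~\cite[Section~4]{BS},
included for completeness and written without Tanner products. A
{\em $j$-flat} of $[n]^m$ is obtained by leaving $j$ axes free and fixing
the other coordinates. Given $r:[n]^m\to\Sigma$, let
\[
\epsilon_j=\Exp_F[\delta_{C^j}(r|_F)],
\]
where $F$ is a uniformly random $j$-flat. Thus
$\epsilon_m=\delta_{C^m}(r)$.

\begin{lemma}
\label{lem:planes}
If $m=2^t\geq2$ and $\delta(C)^m\geq4/5$, then
$\delta_{C^m}(r)\leq m^6\epsilon_2$.
\end{lemma}

\begin{proof}
Let $s\in\{3,4\}$ and $sj\leq m$. Choose a random $sj$-flat $F$, and split
its free axes at random into $s$ blocks of size $j$. This identifies the
code $C^{sj}$ on $F$ with $(C^j)^s$, whose relative distance is at least
$4/5$. By Theorem~\ref{thm:main}, applied to the code $C^j$, the
$s$-Product Tester on $F$ is $\frac16$-robust. It fixes the coordinates of
a random block at random, so over all the choices it reads a uniformly
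random $(s-1)j$-flat. Taking expectations gives
$\epsilon_{sj}\leq6\,\epsilon_{(s-1)j}$.

Hence $\epsilon_{4j}\leq6\,\epsilon_{3j}\leq36\,\epsilon_{2j}$ whenever
$4j\leq m$. Halving the dimension $t-1$ times yields
$\epsilon_m\leq36^{t-1}\epsilon_2\leq m^6\epsilon_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:final}]
We have $\delta(C^m)\geq(1-\frac1{7m})^m\geq\frac67>\frac45$. If $m=1$, the
tester reads the whole word. Otherwise it reads $m^6$ independent random
$2$-flats, and accepts if all the views lie in $C^2$. Codewords are always
accepted. Let $\eta=\delta_{C^m}(r)$. Each view lies outside $C^2$ with
probability at least $\epsilon_2$, and $\epsilon_2\geq\eta/m^6$ by
Lemma~\ref{lem:planes}. So $r$ is rejected with probability at least
$1-e^{-\eta}\geq\eta/2$, where we used $0\leq\eta\leq1$. The statement
about families follows because $n\leq k^\kappa$ implies $N\leq K^\kappa$,
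and $m\leq\log_2N$.
\end{proof}

\end{document}
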